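\documentclass[11pt,twoside]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\e{{\bf e}}
\def\cZ{{\mathcal Z}}
\def\cS{{\mathcal S}}
\def\dist{{\rm dist}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title[Structure equations]{An invariance principle for Emery's structure equations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\bf Abstract}:
{\small The invariance principle for Az\'ema martingales is extended, together with uniqueness in law, to the structure equation $d[X,X]_t=dt+f(X_{t^-})dX_t$ for every $f$ of class $C^1$. Both hold, more generally, for locally Lipschitz functions whose ``steep'' zeroes form a set of Hausdorff dimension $0$. Both fail for some Lipschitz functions for which this dimension is arbitrarily small.}

\section{Introduction}

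Emery introduced in \cite{E1} the structure equation
\begin{equation}\label{SE}
d[X,X]_t=dt+f(X_{t^-})dX_t ,
\end{equation}
whose solutions are normal martingales, i.e. satisfy $\langle X,X\rangle_t=t$. Meyer \cite{M} proved existence for every continuous $f$. Uniqueness in law is more delicate, because of the zeroes of $f$. It was proven by Emery \cite{E1,E2} for $f(x)=\beta x$, which gives the Az\'ema martingales, and by Phan \cite{Ph} for $f(x)=ax1_{x\geq0}+bx1_{x\leq0}$. We know of no earlier result for general smooth functions with zeroes.

In \cite{En}, Enriquez approximated the solutions by adding a small noise to the jumps. His main theorem is the convergence of these approximations for $f(x)=\beta x$, and he obtains Phan's case as well. He also shows that their limiting points solve (\ref{SE}) when the zeroes $x_j$ of $f$ are isolated and $f(x_j+h)=o(\sqrt{|h|})$. He leaves open the case of a general continuous function.

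We prove uniqueness and convergence for a class of functions containing all $C^1$ functions, whatever their zero set (Theorem 1). The limiting points solve (\ref{SE}) for every continuous $f$ (Proposition 2), which answers the question of \cite{En}. One would then expect Theorem 1 to hold for all Lipschitz functions. This is false, and the dimension condition of Theorem 1 is optimal (Theorem 2).

The situation resembles that of elliptic operators in nondivergence form with discontinuous coefficients. There, Harnack's inequality shows that a point \cite{CEF,K2}, and then a closed set of small dimension \cite{S}, cannot destroy weak uniqueness, while Nadirashvili \cite{N} disproved uniqueness in general. Section 3 borrows this strategy, with a substitute for Harnack's inequality suited to (\ref{SE}). Our counterexample rests on another phenomenon, the instability of minimax trees (see \cite{Pe}).

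\section{The basic example: jumps which do not cross the zeroes}

Throughout, $f$ is continuous, $\cZ$ is its zero set, $d(x)=\dist(x,\cZ)$ and $T(x)=x+f(x)$. A solution is a c\`adl\`ag process satisfying (\ref{SE}) such that $X-X_0$ is a martingale. Uniqueness means uniqueness in law for every initial law. Existence for every initial law will be recovered in Section 4, independently of Sections 2 and 3.

Let $K(x,dy)={1\over2}\delta_x(dy)$ if $x\in\cZ$. Otherwise let $K(x,dy)=|T(x)-y|f(x)^{-2}dy$ on the open interval between $x$ and $T(x)$. This kernel has mass $1/2$. We set
$$Lg(x)=\int g''(y)K(x,dy),$$
which equals $[g(T(x))-g(x)-f(x)g'(x)]/f(x)^2$ outside $\cZ$.

Equation (\ref{SE}) is equivalent to the martingale problem for $L$ on $C^2_b$. Indeed, (\ref{SE}) implies $\Delta X\in\{0,f(X_-)\}$ and $f(X_-)dX^c=0$. By It\^o's formula, $g(X)-\int Lg(X_-)d[X,X]$ is then a local martingale, and $[X,X]_t$ has compensator $t$. Conversely, the martingale problem determines the characteristics of $X$ (\cite{JS}, II.2.42): $X$ is a normal martingale, $d\langle X^c,X^c\rangle_t=1_\cZ(X_t)dt$, and $X$ jumps from $x\notin\cZ$ to $T(x)$ at rate $f(x)^{-2}$. The local martingale $[X,X]_t-t-\int_0^t f(X_-)dX$ has neither jumps nor continuous part, so it vanishes.

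In particular, outside $\cZ$ a solution follows the flow $\dot x=-1/f(x)$ between its jumps, and it travels along a segment without jumping with probability $\exp(-\int dx/|f(x)|)$. It is also quasi-left-continuous, so if $X_{t^-}$ lies in a given closed set, then $X$ has entered this set by time $t$.

For $\lambda>0$, the resolvent measure of a solution with initial law $\nu$ is $G(\phi)=E\int_0^\infty e^{-\lambda t}\phi(X_t)dt$. The martingale problem gives $(GK)''=\lambda G-\nu$ in the sense of distributions. Since $GK$ has mass $1/2\lambda$, it follows that
\begin{equation}\label{res}
GK=u(y)dy,\qquad u''=\lambda G-\nu,\qquad |u'|\leq1,\qquad 0\leq u\leq\lambda^{-1/2},
\end{equation}
and $u$ vanishes at infinity. We use three classical facts on martingale problems.

$\bullet$ Uniqueness holds if, for every $\lambda$, $G$ is determined by the starting point (\cite{EK}, Section 4.4).

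$\bullet$ {\it Localization.} Uniqueness holds for $f$ if, near each point, $f$ coincides with a continuous function for which uniqueness holds (\cite{EK}, Theorems 4.6.1 and 4.6.2).

$\bullet$ {\it Krylov's selection theorem.} Let $f$ be bounded, $\lambda>0$, and $\phi$ bounded and continuous. There is a strong Markov family $(P_x)$ of laws of solutions such that $P_x$ maximizes $G(\phi)$ among the solutions starting at $x$ (\cite{K1}, and \cite{EK}, Section 4.5).

\begin{prop}
If $|f(x)|\leq d(x)$ for all $x$, in particular if $f$ has no zero, then uniqueness holds.
\end{prop}

Proof: Take two solutions with the same initial law, and put $\mu=G_1-G_2$ and $w=u_1-u_2$, so that $w''=\lambda\mu$. Let $\mu=\mu^+-\mu^-$ be the Jordan decomposition. By (\ref{res}), the measures $\mu^\pm K$ have bounded integrable densities $W_\pm\geq0$, and $W_+-W_-=w$.

Call gaps the components of $\R\setminus\cZ$. By assumption, if $x$ is in a gap, $K(x,\cdot)$ is carried by this gap. Hence $\mu=2w\,dy$ on $\cZ$, and we may take $W_\pm=w^\pm$ on $\cZ$.

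We first show that $W_\pm$ are convex on each gap, by an inequality of Kato's type. Suppose by symmetry that $f>0$ on the gap. There,
$$W_\pm'={\mu^\pm\over f}-r_\pm,\qquad r_\pm'={\mu^\pm\over f^2}-\gamma_\pm,\qquad\hbox{where}\quad r_\pm(y)=\int_{x<y<T(x)}{\mu^\pm(dx)\over f(x)^2}$$
and $\gamma_\pm$ is the image of $\mu^\pm/f^2$ by $T$. These terms are locally finite, since $f$ is bounded below on the set of $x$ for which $[x,T(x)]$ meets a given compact subset of the gap. So $m=\mu/f=w'+r_+-r_-$ is a function of locally bounded variation, and
$$m'=(\lambda f+1/f)m-\gamma_++\gamma_- .$$
Use an integrating factor, and the fact that taking the positive part of a function does not increase its negative variation. This gives $(m^+)'\geq(\lambda f+1/f)m^+-\gamma_+$, that is, $W_+''\geq\lambda\mu^+$. Likewise $W_-''\geq\lambda\mu^-$.

Next we identify the limits of $W_\pm$ at the ends of the gap. They are $0$ at an infinite end, by integrability. If $x<y<T(x)$, then $T(x)-y\leq d(x)-(y-x)\leq d(y)$, so $W_\pm\leq d\,r_\pm$. Therefore
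$$(W_++W_-)'=|m|-r_+-r_-\leq|w'|-2\min(r_+,r_-)\leq|w'|-{2\over d}\min(W_+,W_-).$$
At a finite end $z$, the function $1/d$ is not integrable, whereas $w'$ and $W_\pm$ are bounded. So $\min(W_+,W_-)$ tends to $0$, and $W_\pm$ tends to $w^\pm(z)$.

Suppose now that $S=\sup W_+>0$. By the above, $S$ is attained on $\cZ$. Let $z$ be the largest point of $\cZ$ with $w(z)=S$. As $\mu$ has no atom, $w$ is $C^1$, and $w'(z)=0$ because $w\leq W_+\leq S$.

If $z$ is the left end of a gap, then $W_+\geq w$ has a nonnegative right derivative at $z$, so $W_+\geq S$ on this gap. Its right end $z'$ is then finite, and $w(z')\geq S$. Otherwise, choose $z'>z$ in $\cZ$ with $w>0$ on $[z,z']$. Then $W_-$ vanishes on $\cZ\cap[z,z']$, hence on $[z,z']$ by convexity. So $\mu^-([z,z'])=0$, the function $w$ is convex on $[z,z']$, and again $w(z')\geq S$. Both cases contradict the choice of $z$. Thus $\mu^+=0$, and by symmetry $\mu=0$.\qed

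\section{An invariance principle}

Let $\xi$ be any random variable with mean $0$ and variance $1$. Following \cite{En}, let $Z^{(f,n)}$ be the Markov process with generator
$$L^{(f,n)}g(x)={E[g(x+f(x)+\xi/\sqrt n)]-g(x)-f(x)g'(x)\over {1\over n}+f(x)^2}.$$
Its jump rate and its drift are bounded. If the flow of the drift is not unique, we stop it at the zeroes of $f$.

We call a zero of $f$ {\it steep} if it is a limit of points $x$ such that $|f(x)|>d(x)$. The steep zeroes form a closed set $\cS$.

\begin{theo}
Suppose that $f$ is continuous, that it is Lipschitz near each point of $\cS$, and that $\cS$ has Hausdorff dimension $0$. Then, for every initial law, (\ref{SE}) has a unique solution in law, and $Z^{(f,n)}$ converges weakly to it for the Skorohod topology.

This applies in particular to:

(i) every $C^1$, or continuous and piecewise $C^1$, function;

(ii) every locally Lipschitz function whose zero set has a boundary of dimension $0$, for instance a countable one;

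(iii) every $1$-Lipschitz function.
\end{theo}

Proof: Let us first check the examples. If $f$ is $1$-Lipschitz near a zero, this zero is not steep, which gives (iii). So if $f$ is $C^1$ near $z\in\cS$, then $|f'(z)|\geq1$ and $z$ is an isolated zero. Thus $\cS$ is countable in case (i). For (ii), note that $\cS\subset\partial\cZ$.

By Proposition 2 below, $Z^{(f,n)}$ is tight and its limiting points solve (\ref{SE}). Only uniqueness has to be proven.

Near a point $z\notin\cS$, $f$ coincides with a function covered by Proposition 1. If $f(z)\neq0$, take a function without zeroes. If $f(z)=0$, take ${\rm sign}(f(x))\min(|f(x)|,(\delta-|x-z|)^+)$ with $\delta$ small. By localization, {\it uniqueness holds when $\cS$ is empty}.

Near a point $z\in\cS$, extend the restriction of $f$ to $[z-\delta,z+\delta]$ by constants. This adds at most two steep zeroes. By localization again, we may assume that $f$ is bounded and Lipschitz, and that $\cS$ is compact.

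We shall remove the steep zeroes by small modifications of $f$, whose cost is controlled by two lemmas. The first plays the role of Harnack's inequality. For $C\geq1$, put $\kappa=C+1$ and $\Lambda=8\kappa^3$.

\begin{lem}
Let $f$ be $C$-Lipschitz with $f(0)=0$. There is $c>0$, depending only on $C$, and, for each $r>0$, a compact set $B\subset\{r\leq|x|\leq\Lambda r/2\}$, such that:

(i) every solution starting in $[-\kappa r,\kappa r]$ enters $B$ before leaving $]-\Lambda r,\Lambda r[$;

(ii) if $x_1\in B$, and if $x_0$ has the sign of $x_1$ and $r\leq|x_0|\leq\kappa r$, every solution starting at $x_0$ hits $x_1$ before leaving $\{r/2<|x|<\Lambda r\}$ with probability at least $c$.
\end{lem}

Proof: By scaling, take $r=1$. The map $T$ is $\kappa$-Lipschitz and $T(0)=0$. Let $p_0=4\kappa^3$, and let $p$ maximize $|f(x)|+x/2$ on $[0,p_0]$. Then $\kappa p\geq p_0/2$, so $p\geq2\kappa^2$. Define $-p'$ symmetrically on the negative side, and set
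$$B=\{-p',p\}\cup\{x\in[-p',p]:\ T(x)\notin\,]-p',p[\,\}.$$
Points of $B$ satisfy $2\kappa\leq|x|\leq p_0$. A solution leaves $]-p',p[$ in finite time, either continuously or by a jump from $B$. This gives (i).

For (ii), suppose $x_1>0$ and put $\ell=|f(x_1)|$. We have $p-x_1\leq2\kappa\ell$. This is clear if $x_1=p$ or $T(x_1)\geq p$, and otherwise $\ell\geq p'\geq p_0/2\kappa$.

Let $I=[y,y']$ be the segment with ends $x_1$ and $x_1+f(x_1)/2C$. It lies in $[\kappa,3p_0/2]$. If $\ell>0$, then $|f|\geq\ell/2$ on $I$ and the flow runs towards $x_1$. So from any point of $I$, the point $x_1$ is reached with probability at least $e^{-1/C}$. It is thus enough to hit $I$.

Consider $x\in[0,y]$ with $T(x)\geq y$. By the choice of $p$,
$$f(x)\leq|f(p)|+{p-x\over2}\leq|f(p)|+{p-y\over2}+{f(x)\over2}.$$
Since $|f(p)|\leq\ell+C(p-x_1)$ and $p-y\leq p-x_1+\ell$, we obtain
\begin{equation}\label{over}
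f(x)\leq C_1\ell\qquad\hbox{whenever }0\leq x\leq y\leq T(x),
\end{equation}
where $C_1$ depends only on $C$.

A solution starting at $x_0\in[1,\kappa]$ leaves $]1/2,y[$ at a point not larger than $\kappa y$. By optional stopping, it leaves upwards with probability at least $1/(2\kappa y)\geq1/(3\kappa p_0)$. If $\ell=0$, it then hits $y=x_1$, by (\ref{over}). If $\ell>0$, it has then entered $I$ or the set $\{x\in[0,y]:T(x)\geq y'\}$.

Let $x'$ be in the latter set, and let $x''$ be the largest point of $[0,x']$ with $T(x'')=(y+y')/2$. Then $x''\geq y/\kappa\geq1$. On $[x'',x']$ we have $\ell/4C\leq f\leq C_1\ell$, and $x'-x''\leq f(x'')\leq C_1\ell$. Starting from $x'$, the process flows to the left, and the density of the point from which it first jumps is at least $e^{-4CC_1}/C_1\ell$ on $[x'',x']$. Finally, $T$ maps the subinterval $[x'',x''+\ell/4C\kappa]$ into $I$. So $I$ is hit with a probability bounded below in terms of $C$.\qed

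\medskip
Fix $\lambda>0$. Denote by $R^f\phi(x)$ the supremum of $G(\phi)$ over the solutions starting at $x$.

\begin{lem}
For every $C\geq1$ there is $\alpha>0$ with the following property. Let $f$ and $\tilde f$ be bounded $C$-Lipschitz functions which vanish at $z$ and coincide outside $]z-\eps,z+\eps[$. Then, for every $x_0$ and every continuous $\phi$ with $|\phi|\leq1$,
$$R^f\phi(x_0)\leq R^{\tilde f}\phi(x_0)+A\eps^\alpha,$$
where $A$ depends only on $C$ and $\lambda$.
\end{lem}

Proof: We may take $z=0$, and $\eps$ small in terms of $C$ and $\lambda$. Put $D=[-\eps,\eps]$. Let $(P_x)$ be a strong Markov family for $f$ attaining $R^f\phi$, and let $X$ have law $P_{x_0}$.

Define $\tilde X$ as follows. It follows $(P_x)$ until it enters $D$, then a Markov family of solutions for $\tilde f$ until $|\tilde X|\geq2\eps$, then $(P_x)$ again, and so on. By Doob's inequality, each passage from $D$ to $\{|x|\geq2\eps\}$ lasts at least $\eps^2/2$ with conditional probability at least $1/2$, so the switching times do not accumulate. The process $\tilde X$ is a solution for $\tilde f$. It suffices to show that $\|G-\tilde G\|=O(\eps^\alpha)$ in total variation. If $X$ a.s.\ never enters $D$, there is nothing to prove, and we exclude this case.

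Let $\zeta$ be the entrance time in $D$, and $\tau_r$ the exit time from $]-r,r[$. Introduce the kernels
$$H_r\psi(x)=E_x[e^{-\lambda\tau_r}\psi(X_{\tau_r});\,\tau_r<\zeta],\qquad V\psi(x)=E_x\int_0^\zeta e^{-\lambda t}\psi(X_t)dt.$$
For $r\geq2\eps$, consider the successive stopping times $\zeta_1=\zeta$,
$$\theta_i=\inf\{t>\zeta_i:|X_t|\geq r\},\qquad\zeta_{i+1}=\inf\{t>\theta_i:X_t\in D\},$$
and the finite nonzero measure $N_r=E\sum_ie^{-\lambda\theta_i}\delta_{X_{\theta_i}}$. It is carried by $\{r\leq|x|\leq\kappa r\}$. Define $\tilde N_r$ in the same way from $\tilde X$. Both processes follow $(P_x)$ between $\theta_i$ and $\zeta_{i+1}$, so
$$N_{r'}=N_rH_{r'},\qquad\tilde N_{r'}=\tilde N_rH_{r'}\qquad(r'\geq r).$$

From now on, $\eps^{1/2}\leq r\leq\eps^{1/4}$. Given the past at time $\zeta_i$, the variable $X_{\theta_i}$ has mean in $D$, and $\theta_i-\zeta_i$ has mean at most $\kappa^2r^2$. Hence $e^{-\lambda(\theta_i-\zeta_i)}X_{\theta_i}$ has conditional mean at most $\eps+\lambda\kappa^3r^3$ in absolute value, and $e^{-\lambda(\theta_i-\zeta_i)}$ has conditional mean at least $1/2$. This yields
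\begin{equation}\label{mean}
\Big|\int x\,N_r(dx)\Big|\leq\delta r\|N_r\|,\qquad\delta=2(1+\lambda\kappa^3)\eps^{1/2},
\end{equation}
and the same for $\tilde N_r$.

Call a positive measure $\pi$ on $\{r\leq|x|\leq\kappa r\}$ {\it balanced} if $|\int x\,d\pi|\leq r\|\pi\|/2$. Such a measure gives mass at least $\|\pi\|/(2\kappa+2)$ to each half-line. Let $h=H_{\Lambda r}\psi$ with $\psi\geq0$ bounded. By Lemma 1 (i), $h\leq\sup_Bh$ on $\{r\leq|x|\leq\kappa r\}$. For $x$ and $x_1$ as in Lemma 1 (ii), we have
$$h(x)\geq(c-\lambda E_x\tau_{\Lambda r})h(x_1)\geq{c\over2}h(x_1).$$
So, with $c_1=c/(4\kappa+4)$, if $\pi$ is balanced and $\pi'$ is any positive measure on the same set,
\begin{equation}\label{harn}
\|\pi'\|\;\pi H_{\Lambda r}\geq c_1\|\pi\|\;\pi'H_{\Lambda r}.
\end{equation}

Put $r_j=\Lambda^j\eps^{1/2}$, and let $m$ be the last index with $r_m\leq\eps^{1/4}$. For $1\leq j\leq m$, let $a_j\leq b_j$ be the best constants in $a_j\tilde N_{r_j}\leq N_{r_j}\leq b_j\tilde N_{r_j}$. The sequence $a_j$ is nondecreasing and $b_j$ is nonincreasing. The measures $N_{r_0}$ and $\tilde N_{r_0}$ are balanced, so (\ref{harn}) gives $0<b_1\leq c_1^{-2}a_1$.

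Suppose that $j<m$ and $b_j-a_j\geq8\delta b_j$. One of the two positive measures $N_{r_j}-a_j\tilde N_{r_j}$ and $b_j\tilde N_{r_j}-N_{r_j}$ has mass at least ${1\over2}(b_j-a_j)\|\tilde N_{r_j}\|$. By (\ref{mean}), its first moment is at most $2\delta b_jr_j\|\tilde N_{r_j}\|$ in absolute value, so it is balanced. Applying (\ref{harn}) to it, with $\pi'=\tilde N_{r_j}$, we get
$$b_{j+1}-a_{j+1}\leq(1-c_1/2)(b_j-a_j).$$
Consequently
$${b_m\over a_m}-1\leq\max\big(16\delta,\ c_1^{-2}(1-c_1/2)^{m-1}\big)=O(\eps^\alpha)$$
for some $\alpha\in\,]0,1/4]$ depending only on $C$.

Finally, let $\eta=N_{r_m}V$ and $\tilde\eta=\tilde N_{r_m}V$. The measure $G-\delta_{x_0}V-\eta$ is positive and carried by $[-r_m,r_m]$. By (\ref{res}), its mass is at most
$$G([-r_m,r_m])\leq2\,GK([-\kappa r_m,\kappa r_m])=O(\eps^{1/4}).$$
The same holds for $\tilde G$ and $\tilde\eta$. Since $\|G\|=\|\tilde G\|=1/\lambda$, the masses of $\eta$ and $\tilde\eta$ differ by $O(\eps^{1/4})$. Moreover $a_m\tilde\eta\leq\eta\leq b_m\tilde\eta$, whence $\|\eta-a_m\tilde\eta\|=O(\eps^\alpha)$. Comparing masses gives $|1-a_m|\,\|\tilde\eta\|=O(\eps^\alpha)$, and so $\|G-\tilde G\|=O(\eps^\alpha)$.\qed

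\medskip
{\it End of the proof of Theorem 1:} Let $f$ be bounded and $C$-Lipschitz, with $\cS$ compact and nonempty. Take the exponent $\alpha$ given by Lemma 2 for the constant $2C+1$. Cover $\cS$ by intervals $J_i=\,]z_i-\rho_i,z_i+\rho_i[$, $1\leq i\leq N$, with $z_i\in\cS$ and $\sum\rho_i^\alpha$ arbitrarily small. Put $f_0=f$ and
$$f_i={\rm sign}(f)\,\min\big(|f|,\ d+2C\,\dist(\cdot,J_1\cup\dots\cup J_i)\big).$$
These functions are $(2C+1)$-Lipschitz, and they all have zero set $\cZ$. If $f_i(x)\neq f_{i-1}(x)$, then $2C\,\dist(x,J_i)<|f(x)|\leq C|x-z_i|$, so $|x-z_i|<2\rho_i$. By Lemma 2, for $|\phi|\leq1$,
$$R^f(\pm\phi)(x)\leq R^{f_N}(\pm\phi)(x)+A\sum_i(2\rho_i)^\alpha .$$
Now $|f_N|\leq|f|$ everywhere, and $|f_N|\leq d$ near $\cS$. So $f_N$ has no steep zero, uniqueness holds for $f_N$, and $R^{f_N}\phi+R^{f_N}(-\phi)=0$. Therefore $R^f\phi+R^f(-\phi)\leq0$, which says that all solutions starting at $x$ give the same value to $G(\phi)$.\qed

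\medskip
{\it Remark:} For $f(x)=\beta x$ we recover Theorem 1 of \cite{En}, without the restriction to compactly supported noise. The proof does not use the uniqueness theorems of \cite{E1,E2,Ph}, and gives them again.

\section{An extension to continuous functions}

The passage to the limit needs no assumption on the zeroes. Part (i) below is the stability argument underlying Meyer's construction, in the form provided by Kurtz and Protter \cite{KP}. Part (ii) replaces the occupation time estimates of \cite{En}. For a semimartingale $Y$, put
$$D_t(Y)=[Y,Y]_t-t-\int_0^tf(Y_{s^-})dY_s .$$

\begin{prop}
Let $f$ be any continuous function.

(i) Let $Y^n$ have a fixed initial law, and let $Y^n-Y^n_0$ be square integrable martingales with $\langle Y^n,Y^n\rangle_t\to t$ in $L^1$ for each $t$. Then $(Y^n)$ is tight. All its limiting points solve (\ref{SE}) if and only if $D(Y^n)\to0$ in probability, locally uniformly in time.

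(ii) The processes $Z^{(f,n)}$ satisfy these conditions.
\end{prop}

Proof: Tightness follows from the convergence of the brackets (\cite{JS}, VI.4.13). Let $Y$ be the limit of a subsequence. The process $Y-Y_0$ is a martingale, by uniform integrability. Since $\sup_nE[Y^n,Y^n]_t<\infty$, Theorem 2.2 of \cite{KP} shows that, for continuous $\psi$, the pair $(Y^n,\int\psi(Y^n_-)dY^n)$ converges in law to $(Y,\int\psi(Y_-)dY)$. With $\psi(x)=2x+f(x)$,
$$D_t(Y^n)=(Y_t^n)^2-(Y_0^n)^2-t-\int_0^t\psi(Y^n_{s^-})dY^n_s .$$
So $D(Y^n)$ converges in law to $D(Y)$, which gives (i).

For (ii), put $\sigma=1/\sqrt n$. Up to its initial value, $Z^{(f,n)}$ is the compensated sum of jumps $J=f+\sigma\xi$ occurring at rate $1/E[J^2]$. It is therefore a normal martingale, and $D(Z^{(f,n)})$ is the compensated sum of the quantities $J^2-fJ=\sigma\xi J$. The terms with $\sigma|\xi|\leq\delta$ form a martingale with bracket at most $\delta^2t$. By the Cauchy--Schwarz inequality and $E[J^2]\geq\sigma^2$, the other terms and their compensator have expected total variation at most $2tE[\xi^2;\sigma|\xi|>\delta]^{1/2}$. Let $n\to\infty$, and then $\delta\to0$.\qed

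\medskip
{\it Remark:} Under the assumptions of Theorem 1, the condition $D(Y^n)\to0$ is thus necessary and sufficient for martingales as in (i), including discrete-time schemes, to converge to the solution.

\section{Construction of a Lipschitz counterexample}

In this section $\xi$ is a symmetric Bernoulli variable, as in \cite{En}, and the processes start at $0$. The possibility of non-uniqueness for merely continuous $f$ is already mentioned in \cite{En}. We show that it occurs for Lipschitz functions, immediately beyond the range of Theorem 1.

\begin{theo}
For every $\eps>0$, there is a compactly supported Lipschitz function $f\geq0$, whose steep zeroes form a set of dimension less than $\eps$, such that the sequence $Z^{(f,n)}$ does not converge in law. In particular, (\ref{SE}) has several solutions in law starting at $0$.
\end{theo}

Proof: Let $M$ be a large integer and $s=M^{-2}$. Let $\varphi$ vanish outside $[3,8]$ and interpolate linearly the values
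$$\varphi(3)=0,\quad\varphi(4)=1,\quad\varphi(4+2/M)=\varphi(8-2/M)=M^3,\quad\varphi(8)=0.$$
Put $S_j(x)=j+sx$ for $j=1,2$, and let $S_\omega$ be the composition of these maps along a finite word $\omega$. We set
$$f=\sum_\omega s^{|\omega|}\varphi\circ S_\omega^{-1},\qquad\hbox{so that}\qquad f=\varphi+s\,f\circ S_1^{-1}+s\,f\circ S_2^{-1}.$$
The terms of the sum have disjoint supports, so $f$ is $M^4$-Lipschitz. Apart from a countable set, $\partial\cZ$ lies in the Cantor set generated by $S_1$ and $S_2$. Its dimension is $\log2/\log M^2$, which is less than $\eps$ for large $M$.

The bumps of $f$ form a binary tree, and the idea is the following. A bump produces long jumps, unless the long jumps of one of its two children carry the process over it. Bumps much narrower than the noise $\sigma=1/\sqrt n$ produce almost none. The behaviour of the root then depends on the parity of the depth at which the noise cuts the tree.

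To make this precise, write $L^{(f,n)}g(x)=\int g''(y)k_\sigma(x,y)dy$, where
$$k_\sigma(x,y)={1\over2(f(x)^2+\sigma^2)}\sum_\pm\Big[(T(x)\pm\sigma-y)^+1_{y\geq x}+(y-T(x)\mp\sigma)^+1_{y<x}\Big].$$
We use this formula for all $\sigma>0$. As a function of $y$, $k_\sigma(x,y)$ vanishes outside $]x-\sigma,T(x)+\sigma[$. It is nondecreasing before $x$, convex and nonincreasing from $x$ on, and has at $x$ a jump of size $b(x)=f(x)/(f(x)^2+\sigma^2)$. If $f(x)\geq\sigma$, it vanishes before $x$ and is bounded by $b(x)$.

For a finite positive measure $G$, put
$$v(y)=\int_\R k_\sigma(x,y)G(dx),\qquad F(y)=\int_{[0,8]}k_\sigma(x,y)G(dx),$$
$$\|G\|_*=\sup_{[-2M,2M]}v+M\,{\rm Lip}_{[0,8]}(v).$$
Let $Y=[M^2/2,8M^2]$.

\begin{lem}
There is an absolute constant $A$ such that the following holds for large $M$. Let $m\geq0$ be an integer, $\sigma=M^{1-2m}$, and $\|G\|_*<\infty$. Then:

(i) the oscillation of $F$ on $Y$ is at most $A\|G\|_*/M$;

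(ii) on $Y$, $F\leq2A\|G\|_*/M$ if $m$ is even, and $|F-v(0)|\leq5A\|G\|_*/M$ if $m$ is odd.
\end{lem}

Proof: By homogeneity, assume $\|G\|_*\leq1$. All constants in $O(\cdot)$ are absolute.

We begin with a bound for short intervals. Let $J=\,]y_1,y_2]\subset[0,8]$ and $0<h\leq M$. Suppose that $f(x)+\sigma\geq h$ whenever $]x,T(x)+\sigma[$ meets $J$. We claim that
\begin{equation}\label{thin}
\int_Jb\,dG\leq|J|\,(1/M+8/h).
\end{equation}
Indeed, the shape of $k_\sigma$ gives
$$v(y_2)-v(y_1)\geq\int_Jb\,dG-\int_J\rho(y)dy,\qquad\rho(y)=\int_{x<y<T(x)+\sigma}{G(dx)\over f(x)^2+\sigma^2}.$$
For $y\in J$ and $x$ in the last integral, $]x,T(x)+\sigma[\,\cap\,]y-h,y+h[$ has length at least $h$. Hence $\int_{y-h}^{y+h}k_\sigma(x,y')dy'\geq h^2/(4(f(x)^2+\sigma^2))$. So $\rho(y)\leq4h^{-2}\int_{y-h}^{y+h}v\leq8/h$, and (\ref{thin}) follows.

If $m=0$, take $J=\,]0,8]$ and $h=\sigma=M$. Only points with $f(x)\geq\sigma$ contribute to $F$ on $Y$, so $F=O(1/M)$ there. This gives (i) and (ii) for $m=0$.

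Let now $m\geq1$, so that $\sigma\leq1/M$. Put $y_*=8-2/M$, and consider the two ramps and the plateau
$$J_1=\,]4,4+2/M],\qquad J_2=\,]y_*,8-2/M^4],\qquad\Pi=\,]4+2/M,y_*].$$
Since $f\geq1/2$ on $[7/2,8-2/M^4]$, (\ref{thin}) applies to the ramps with $h=1/2$. They therefore contribute $O(1/M)$ to $v$ and $F$ at any point. For $x\in\Pi$ and $x\leq y\leq8M^2$, we have $k_\sigma(x,y)=b(x)(1-O(1/M))$. Outside the ramps and the plateau, $f\leq M$, so these other points do not contribute to $F$ on $Y$.

Let $F_j(y)=\int_{[j,j+8s]}k_\sigma(x,y)G(dx)$. The only contributions to $v(y_*)$ are $F_1(y_*)$, $F_2(y_*)$ and those of $J_1$ and $\Pi$. Since $v(y_*)=v(0)+O(1/M)$, we obtain
\begin{equation}\label{rec}
F(y)=v(0)-F_1(y_*)-F_2(y_*)+O(1/M)\qquad(y\in Y).
\end{equation}
This proves (i) for all $m$, with an absolute constant.

We prove (ii) by induction. Let $G_j$ be the image by $S_j^{-1}$ of the restriction of $s^{-1}G$ to $[j-1/2,j+1/2[$. Let $v_j$ and $\hat F_j$ be the functions $v$ and $F$ associated with $G_j$ and with the noise $\sigma/s$, which corresponds to $m-1$. When $|S_jx-j|\leq1/2$, we have $k_\sigma(S_jx,S_jy)=s^{-1}k_{\sigma/s}(x,y)$. Hence $\hat F_j=F_j\circ S_j$, and on $[-2M,2M]$,
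$$v_1=v\circ S_1,\qquad v_2=(v-F_1)\circ S_2 .$$
On $[3/2,8]$, $F_1$ is convex, nonincreasing and between $0$ and $1$, so it is $4$-Lipschitz on $[7/4,8]$. Put $a=v(0)-F_1(2)$. Since $S_j[-2M,2M]=[j-2/M,j+2/M]$, we get
$$v_1(0)=v(0)+O(1/M),\qquad\|G_1\|_*=v(0)+O(1/M),$$
$$v_2(0)=a+O(1/M),\qquad\|G_2\|_*=a+O(1/M).$$
Note also that $S_1Y=[3/2,9]$ contains $2$ and $y_*$, and that $S_2Y$ contains $y_*$.

Suppose $m-1$ is even, and put $\delta=2A/M\leq1$. By induction, $F_j(y_*)\leq\delta+O(1/M)$ for $j=1,2$. By (\ref{rec}), $|F-v(0)|\leq2\delta+O(1/M)$ on $Y$.

Suppose $m-1$ is odd, and put $\delta=5A/M\leq1$. The induction hypothesis for $G_1$ gives $|a|\leq\delta+O(1/M)$. For $G_2$, it then gives $|F_2(y_*)-a|\leq\delta^2+O(1/M)$. By (i) for $G_1$, $F_1(y_*)=F_1(2)+O(1/M)$. So (\ref{rec}) yields $F\leq\delta^2+O(1/M)$ on $Y$.

It remains to choose $A$ larger than all the absolute constants above, and $M\geq25A$, so that $(5A/M)^2\leq A/M$.\qed

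\medskip
{\it End of the proof of Theorem 2:} For $m\geq1$, take $n=M^{4m-2}$, so that $\sigma=M^{1-2m}$, and write $Z=Z^{(f,n)}$. Let $\lambda=(M^3+1)^{-2}$, let $G$ be the resolvent measure of $Z$, and let $\e$ be an independent exponential variable with parameter $\lambda$. As in (\ref{res}), $v''=\lambda G-\delta_0$. Since $v$ is integrable and right-continuous,
$$v(y)={1\over2}\big(E|Z_\e-y|-|y|\big).$$
In particular $v$ is $1$-Lipschitz, and $\|G\|_*\leq v(0)+3M$.

We have $E[Z_\e^2]=1/\lambda$. The image of $x^4$ by $L^{(f,n)}$ is at most $12x^2+12/\lambda$, so $E[Z_\e^4]\leq24/\lambda^2$. By H\"older's inequality, $v(0)\geq{1\over2}(24\lambda)^{-1/2}\geq3M$. Hence $\|G\|_*\leq2v(0)$. For large $M$, Lemma 3 shows that the ratio $F(M^2)/v(0)$ is at most $1/4$ for all even $m$, and at least $3/4$ for all odd $m$.

As $\sigma\to0$, the function $1_{[0,8]}(x)k_\sigma(x,M^2)$ converges uniformly to
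$$\psi(x)=1_{[0,8]}(x)\,{(T(x)-M^2)^+\over f(x)^2},$$
taken to be $0$ on $\cZ$. This function is bounded and continuous. The variables $Z_\e$ are bounded in $L^2$. So, along any subsequence converging in law to a process $X$, the ratio tends to
$${2E[\psi(X_\e)]\over\lambda E|X_\e|}.$$
A limiting point along even $m$ and a limiting point along odd $m$ therefore have different laws. Both exist and solve (\ref{SE}), by Proposition 2.\qed

\medskip
{\it Remark:} The proof of Theorem 1 shows that, for a $C$-Lipschitz function, it is enough that $\cS$ have dimension less than some $\alpha(C)>0$. Theorem 2 shows that this threshold tends to $0$ as $C\to\infty$. We do not determine it for a given $C>1$.

\end{document}
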